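# Cut Them Some Slack: Exponential Current Boosts in Tethered Motors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linking two catalysis-driven rotaxane motors can raise their current, but the reported gains are factors of three to four. It has been suggested that much larger gains would require giving up stable binding sites. We prove that the same motors can gain arbitrarily many orders of magnitude when the spring between them is replaced by a slack tether. In a jump-diffusion model with hard blocking groups and binding wells of depth $h\,k_{\rm B}T$, the tether lets one ring lift its partner out of a well as it falls into its own. At sufficiently high fixed fueling, the current rises by a factor of at least $e^{h}/(250h)$ for large $h$. An explicit inequality gives a boost above $4\times10^4$ at $h=20$. We also prove a ceiling on the current of any number of motors under any mechanical coupling. When chemistry is rate limiting, two tethered motors asymptotically reach at least half of that ceiling.

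## Introduction

A catalysis-driven molecular motor can rectify diffusion without ever pushing on its moving part. In the interlocked motors built by synthetic chemists, fuel deposits blocking groups on a track, and a shuttling ring shields the nearest catalytic site from that fuel [1, 2]. The ring's binding sites give this shielding a direction. They also make the motor slow, because every step begins with an escape from a well.

Gu, Alvarez, Strahan, Albaugh, Penocchio, and Gingrich asked whether two such motors can do better together [3]. Their simulations showed that a spring joining rings on offset tracks lowers the escape barrier. The spring also weakens the directional bias, which extra fuel can restore. Their best boost was a factor of three to four, and they suggested that orders of magnitude would probably require a different motor architecture.

Coupling has been studied in several neighboring settings. Rigid dimers in burnt-bridge models are at most twice as fast as monomers [4], and hydrodynamic interactions can speed up collections of ratchets by a factor of about 60 [5]. Hand-over-hand information engines have been modeled by switching the mobilities of two heads [6], and slack tethers appear in models of shared cargo transport [7]. Closest to our mechanism is the known cancellation of barriers between particles that sit out of phase in a periodic potential [8–10]. Cancellation alone does not make a motor, however. On a flat track, the blocking rules of Ref. [3] are mirror symmetric about each catalytic site, and the current vanishes. One must remove the barrier while keeping the asymmetry that the wells provide.

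We keep the wells, the track offset, and the reaction rules of Ref. [3], and we change the linker. Our approach is analytical and gives three results. First, no mechanical coupling can push the current above a ceiling fixed by the reaction rates. Second, a slack tether gives a boost that grows exponentially with the well depth, and it can come within a factor of two of the ceiling. Third, an exponential boost survives when the cancellation is imperfect.

## Results

### The Motors and the Tether

We measure lengths in particle diameters and energies in $k_{\rm B}T$. A ring has diffusion constant $D$ and moves in the smooth potential described in Ref. [3], which has period 12:

$$
U(x)=\begin{cases}h\sin^2(\pi x/6), & |x|\le 3,\\ h, & 3\le |x|\le 6.\end{cases}\tag{1}
$$

A catalytic site, which we call a *gate*, sits two units to the right of each well bottom. An open gate closes at rate $k_a$ when its ring is more than 4.6 units away, and cannot close otherwise. A closed gate opens at rate $k_d$. The values used in Ref. [3] are $D=1/12$ and $k_d=1.5\times10^{-4}$, with the fueling rate $k_a$ as large as $0.02$.

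We idealize that model in four ways:

- The dynamics is overdamped.
- The very steep switch in the attachment rate is a step.
- The steep repulsion of a blocking group is a reflecting hard core of radius 2, roughly where that repulsion equals $k_{\rm B}T$.
- The track is infinite, rather than a periodic repeat of four sites.

Unshielded gates start independently in their stationary state.

The dimer has rings at $x$ and $y$ on tracks offset by half a period. Its energy is

$$
E(x,y)=U(x)+U(y-6)-h .
$$

The tether enforces $|x-y|\le3$. It exerts no force when slack and equal and opposite forces when taut. We number the gates so that even ones belong to $x$ and odd ones to $y$. Gate $n$ excludes its ring from $(6n,6n+4)$ when closed, and it is shielded while its ring is in $[6n-2.6,\,6n+6.6]$.

The current $j$ is the long-time value of $x(t)/12t$, and $j_0$ is the current of a single motor. All bounds hold almost surely, with upper bounds applying to the upper limit and lower bounds to the lower limit.

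### Chemistry Sets a Ceiling for Every Coupling

**Theorem 1.** *(a) For any number of motors, any track offsets, and any coupling forces that depend on the ring positions,*

$$
j\le k_d\left(1+\frac{k_d}{k_a}\right).\tag{2}
$$

*(b) For $h\ge20$ and any reaction rates, a single motor obeys*

$$
j_0\le \frac{D\sqrt h}{12}\,e^{-h}.\tag{3}
$$

The gap between these bounds is room that coupling might exploit. At $h=6.3$, the deepest well simulated in Ref. [3], the escape time is roughly $3\times10^4$, only about five times $1/k_d$. This estimate suggests that those simulations had little room to gain. The gap grows exponentially with $h$, and the question is whether a linker can close it.

### A Slack Tether Removes the Barrier and Keeps the Bias

The flank of each well satisfies

$$
U(a)+U(3-a)=h,\qquad 0\le a\le3.\tag{4}
$$

Suppose that $y$ rests in its well at 6. The tether is slack while $x$ crosses its plateau from 3 to 9, and then becomes taut. As $x$ falls into the well at 12, it pulls $y$ from 6 up to 9. By Eq. (4), the energy released equals the energy absorbed at every point of this *handover*. The rings then exchange roles. The dimer therefore has an unbroken valley on which $E=0$, its minimum value, however deep the wells are.

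The handover is a narrow passage, which leaves an entropic bottleneck that slows the dimer by a factor of order $\sqrt h$. The ring that is bound still shields its own gate, so the way forward opens and stays open. The ring on the plateau repeatedly passes $x=6.6$, which lets fuel close the gate behind it.

The leakiness of that rear gate is measured by $\varepsilon=1-q$, where

$$
\frac1q=\left(1+\frac{k_d}{k_a}\right)\left[\cosh(2.6\alpha)+\frac{\alpha}{\beta}\sinh(2.6\alpha)\coth(1.4\beta)\right],\tag{5}
$$

with $\alpha=\sqrt{k_d/D}$ and $\beta=\sqrt{(k_a+k_d)/D}$. This number does not depend on $h$. It is small when detachment is slow compared with both diffusion and fueling.

**Theorem 2.** *Let $h\ge20$ and $\varepsilon\le1/20$, and define*

$$
t_+=\frac1{k_d}+\frac{106\sqrt h+450}{D},\qquad 
\lambda=D\left(\frac{0.13\,\varepsilon}{\sqrt h}+\sqrt h\,e^{-3h/4}\right).
$$

*Whenever the right side is positive, the tethered dimer obeys*

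$$
j\ \ge\ \frac{1-2\lambda\,(t_++1/k_d)}{2t_+}.\tag{6}
$$

Equation (6) has the activity-times-bias structure used in Ref. [3]. The time $t_+$ bounds the duration of a half-step, and $\lambda$ bounds the rate of slipping backward. Neither carries an Arrhenius penalty.

### The Boost Is Exponential and Nearly Optimal

With the $D$ and $k_d$ of Ref. [3] and strong fueling, $k_a=1$, Eq. (5) gives $\varepsilon<0.00754$. Substitution into Eqs. (3) and (6) yields the following guarantees.

| $h$ | dimer current, at least | single-motor current, at most | boost, at least |
|---|---|---|---|
| 20 | $2.8\times10^{-6}$ | $6.5\times10^{-11}$ | $4\times10^{4}$ |
| 25 | $4.8\times10^{-6}$ | $4.9\times10^{-13}$ | $9\times10^{6}$ |
| 30 | $6.1\times10^{-6}$ | $3.6\times10^{-15}$ | $10^{9}$ |

**Corollary 1.** *Fix $D$, $k_a$, and $k_d$ with $\varepsilon\le1/30$. For all sufficiently large $h$,*

$$
j\ge\frac{D}{3000\sqrt h}\qquad\text{and}\qquad j\ge\frac{e^h}{250\,h}\,j_0 .
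$$

The hypothesis holds for the kinetic parameters of Ref. [3] at $k_a=0.02$, where $\varepsilon\approx0.029$. Since the ceiling (2) is independent of $h$, no coupling of any number of motors can beat this dimer by more than a factor of order $\sqrt h$. For slower chemistry the remaining gap is a constant.

**Corollary 2.** *Let $h\to\infty$ with $k_a\ge D$ and $\sqrt h\,e^{-3h/4}\ll k_d/D\ll h^{-1/2}$. The tethered dimer has $j\ge(\tfrac12-o(1))k_d$, while every coupled assembly has $j\le(1+o(1))k_d$.*

### Exact Cancellation Is Not Required

Equation (4) is special to the shape of the well. Steeper wells leave a residual barrier, which reduces the exponent of the boost.

**Corollary 3.** *Replace $U$ by $\tilde U=h\,w(x)$, where the fixed profile $w$ is even, has period 12 and a Lipschitz derivative, and vanishes at 0. Suppose that $U\le\tilde U\le\min(h,\,U+\delta h)$ with $\delta<3/8$. Take $k_a=D$ and $k_d=De^{-2\delta h}/h$. Then, for some $c>0$ and all sufficiently large $h$,*

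$$
j\ge c\,h^{-3/2}e^{(1-2\delta)h}\,j_0 .
$$

For example, $\delta=0.26$ covers wells of the same shape narrowed from width 6 to width 5.

## Discussion

Single-digit boosts are not a limit of motors with stable binding sites. The activity must indeed rise dramatically, as Ref. [3] anticipated, but the linker can supply that increase with no change to the individual motors. A stiff spring acts across the entire plateau and creates the metastable intermediate seen in Ref. [3]. A tether acts only during the handover, when one ring's binding energy can pay for the other's release.

These results suggest a design rule. The tether should become taut just as the free ring reaches the rim of its next well. The fueling should then be raised until the rear gate rarely leaks. Once the handover is faster than detachment, Corollary 2 shows that little more can be gained mechanically, and further speed must come from faster unblocking.

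Our theorems concern the idealized jump-diffusion model with deep wells and strong fueling. They do not cover weak fueling, harmonic springs, or the particle-based simulations of Ref. [3], and their constants are conservative. The large boosts also do not imply a large absolute current, since Eq. (2) always applies. Whether some other coupling attains the full ceiling remains open.

## Methods

We compare the dimer with slower processes and bound those by variational principles. The tools are standard: monotone coupling [11], potential theory [12], and flows built from random paths [13]. Slower comparison processes with a renewal structure were used for translocation ratchets in Ref. [14].

### Order Preservation

Between reactions, the dimer is a normally reflected diffusion in a convex polygonal domain, which has a pathwise unique solution [15]. A closed gate is a lower wall if it is behind its ring and an upper wall if it is ahead.

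**Lemma.** *Drive two dimers $(x,y)$ and $(x',y')$ with the same noise. Suppose that each lower and upper wall of the second is always at or beyond the corresponding wall of the first. If $x\le x'$ and $y\le y'$ initially, this order persists.*

*Proof.* Put $\delta_1=(x-x')_+$ and $\delta_2=(y-y')_+$. The noise cancels in these differences. Since $U'$ is Lipschitz, the drift increases $\delta_1^2+\delta_2^2$ at a rate at most proportional to itself.

A wall pushes $x$ up or $x'$ down only when $x\le x'$, and then $\delta_1=0$. The other wall pushes cannot increase $\delta_1$. The same holds for $\delta_2$.

If $x-y=3$, then $x-x'\ge y-y'$, so $\delta_1\ge\delta_2$. The tether pushes along $(-1,1)$ and contributes a positive multiple of $\delta_2-\delta_1\le0$. The other three tether contacts are analogous. Gronwall's inequality gives $\delta_1=\delta_2=0$. ∎

The same proof applies to a single ring.

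### Elementary Integrals

Let $Z=\int_{-3}^3e^{-U}dx$. For $h\ge20$ and $s\ge10$,

$$
\frac{3.38}{\sqrt h}\le Z\le\frac{3.48}{\sqrt h},\qquad 
\int_1^3e^{-U}dx\le\frac{2.3\,e^{-h/4}}{h},\qquad 
\int_0^{\pi/2}e^{-s\sin\zeta}d\zeta\le\frac{1.03}{s}.\tag{7}
$$

The lower bound on $Z$ uses $\sin z\le z$. For the upper bound on $Z$ and the last integral, split at angle $\pi/4$. Below it, substitute $t$ for the sine and use $(1-t^2)^{-1/2}\le1+t^2$. Above it, bound the integrand by its value at $\pi/4$. The middle estimate uses $U'\ge0.45h$ on $[1,2]$ and $U\ge3h/4$ on $[2,3]$.

Write $d\mu=e^{-E}dx\,dy$. The configurations with both rings inside wells form *handover triangles* $a,b\le3$, $a+b\ge3$, where $a$ and $b$ are the distances from the well bottoms. In such a triangle,

$$
E=h\sin\zeta\cos\theta,\qquad \zeta=\frac{\pi(a+b-3)}6,\quad\theta=\frac{\pi(a-b)}6.\tag{8}
$$

There $\cos\theta\ge\sin\zeta$, so $E\ge U(a+b-3)$. Each triangle therefore has $\mu$-measure at most $3\int_0^3e^{-U}dx=1.5Z$.

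### Proof of Theorem 1

(a) Follow one ring, and let $t_n$ be its first arrival at $12n-2.6$, for $n$ beyond its starting point. Before $t_n$, the gate occupying $(12n,12n+4)$ has been neither shielded nor touched. It is a stationary two-state chain independent of the rest of the system. At $t_n$ it is therefore closed with probability $k_a/(k_a+k_d)$, independently of the past. If it is closed, the ring must wait an exponential time of mean $1/k_d$ to pass.

The intervals $t_{n+1}-t_n$ thus dominate independent, identically distributed variables of mean $k_a/[k_d(k_a+k_d)]$. The law of large numbers gives Eq. (2).

(b) Between the ring's first arrivals at 0 and at 6.6, the gate occupying $(0,4)$ cannot be closed behind it. Any lower wall is then at $-8$ or farther back. By the Lemma, the ring stays below an ungated diffusion started at 0 and reflected at $-8$. The mean time for that diffusion to reach 6.6 is

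$$
\frac1D\int_0^{6.6}e^{U(s)}\int_{-8}^{s}e^{-U(t)}\,dt\,ds\ \ge\ \frac{3.6\,Ze^h}{D}\ \ge\ \frac{12\,e^h}{D\sqrt h}.\tag{9}
$$

Successive periods use disjoint noise increments and give independent copies of this passage time. Equation (3) follows. ∎

### Proof of Theorem 2

#### Reduction to a single attempt

The map $(x,y)\mapsto(y+6,x+6)$ preserves the model and sends gate $n$ to gate $n+1$. Let $S_0=\{x\ge8,\ y\ge6\}$, and let $S_n$ be its $n$th image. In particular,

$$
S_1=\{x\ge12,\ y\ge14\},\qquad S_{-1}=\{x\ge0,\ y\ge2\}.
$$

An *attempt* starts anywhere in $S_0$, with any admissible gate states. It ends at the first time $\tau$ at which the dimer is in $S_1$ (success) or has $y=3.5$ (failure). Throughout the attempt $x\ge0.5$, so a failure leaves the dimer in $S_{-1}$. The next attempt starts from level $1$ or $-1$ accordingly, using the shifted definitions.

We will prove, uniformly over starting states, that

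$$
\mathbb E\tau\le t_+,\qquad \mathbb P(\text{failure})\le P:=\lambda\,(t_++1/k_d).\tag{10}
$$

The first bound will hold from every state with $y\ge3.5$, so the Markov property gives $\tau$ a uniform exponential tail. By the martingale law of large numbers, $k$ attempts take time at most $t_+k+o(k)$ and raise the level by at least $(1-2P)k-o(k)$. During an attempt at level $n$ we have $x\ge6n$. Hence $j\ge(1-2P)/(2t_+)$ when $P<1/2$, which is Eq. (6).

#### Duration of an attempt

If gate 1 is closed ahead of $y$, it opens after a mean time $1/k_d$. It cannot close ahead again during the attempt, because that requires $y<3.4$. From then on, the only upper walls are at $x\ge12$ and $y\ge18$.

By the Lemma, the dimer then stays above an ungated diffusion reflected in

$$
\Omega=\{0\le x\le12,\ |x-y|\le3\},
$$

started anywhere on the boundary segment $A_-=\{x=0,\ y\le-2\}$. The attempt is over by the time this diffusion reaches $A_+=\{x=12,\ y\ge14\}$.

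Let $f$ be the probability of reaching $A_-$ before $A_+$, and put $C=\int_\Omega|\nabla f|^2d\mu$. We use two standard facts for reversible diffusions [12, Ch. 7]:

- From the normalized equilibrium measure on $A_-$, the mean time to reach $A_+$ is $\int_\Omega f\,d\mu/(DC)$.
- Thomson's principle gives $1/C\le R:=\int_\Omega|\Theta|^2e^E\,dx\,dy$ for any unit flow $\Theta$ from $A_-$ to $A_+$.

The symmetry $(x,y)\mapsto(12-x,12-y)$ exchanges $f$ and $1-f$. Therefore

$$
\mathbb E\tau\le\frac1{k_d}+\frac{\mu(\Omega)R}{2D}.\tag{11}
$$

The region $3\le x\le9$ has measure at most $6Z+36e^{-h}$. The two end regions in which $y$ is on a plateau contribute at most $3Z$ each, and the two triangles at most $1.5Z$ each. Thus $\mu(\Omega)\le15.01Z$.

To build a flow, draw $\eta\in[0,h/4]$ with density $e^{-\eta}/c_h$, where $c_h=1-e^{-h/4}$. Let $r\in[0,1]$ solve $U(r)=\eta$, and draw $X$ independently and uniformly from $[5,7]$. Take the following path, which stays in $\Omega$:

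1. Go diagonally from $(0,-2-r)$ to $(r,-2)$.
2. Follow the level curve $E=\eta$ through $(r,3)$ and $(3,6-r)$ to $(X,6-r)$.
3. Go straight to $(X,6+r)$.
4. Follow $E=\eta$ through $(9,6+r)$ and $(12-r,9)$ to $(12-r,14)$.
5. Go diagonally to $(12,14+r)$.

The average over paths is a unit flow. Its pieces lie in disjoint regions or are perpendicular, so their contributions to $R$ add.

*Level curves.* Here $|\Theta|\le|\nabla E|e^{-E}/c_h$. By the coarea formula, these pieces contribute at most $c_h^{-2}\int e^{-\eta}\big(\int|\nabla E|\,ds\big)d\eta$, where the inner integral runs along parts 2 and 4.

The straight portions have total length 16, and on them $|\nabla E|=U'(r)\le(\pi/3)\sqrt{h\eta}$. They contribute at most $14.85\sqrt h/c_h^2$.

In a handover triangle, $\nabla^2E=-(\pi^2/9)E\le0$, and the normal derivative of $E$ vanishes on the sides $a=3$ and $b=3$. By the divergence theorem, $\int|\nabla E|\,ds$ along a level curve is at most its value on the tether edge, which is $2\int_0^3U'dx=2h$. The two triangles contribute at most $4h/c_h^2$.

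*Crossing.* In part 3, $|\Theta|\le e^{-U(y-6)}/2$ on $5\le x\le7$. This contributes at most $Z/2$.

*Diagonals.* Paths with parameter in $[r,r+dr]$ fill a strip of length $\sqrt2\,r$ and width $dr/\sqrt2$, on which $E\le U(r)$. The strip carries flux $U'(r)e^{-U(r)}dr/c_h$. Since $rU'(r)\le2U(r)$, each diagonal contributes at most

$$
2c_h^{-2}\int_0^1 r\,U'^2e^{-U}dr\le4c_h^{-2}.
$$

For $h\ge20$, the total is

$$
R\le c_h^{-2}\big(4h+14.85\sqrt h+8\big)+Z/2\le4.055h+17\sqrt h .
$$

Equations (7) and (11) now give $\mathbb E\tau\le t_+$.

#### A caged process bounds the failure probability

Define a *caged* dimer on

$$
B=\{3.5\le y\le6,\ x\le8,\ |x-y|\le3\}.
$$

It is killed at $y=3.5$ and reflected at the other boundaries. It sees only gate 0, which closes at rate $\kappa(x)=k_a\mathbf 1_{x>6.6}$, opens at rate $k_d$, and imposes $x\ge4$ when closed.

Let $u_o$ and $u_c$ be its mean lifetimes from the open and closed states, and let $M<\infty$ be their overall supremum. Couple any two copies using the same noise and the same Poisson reaction clocks. An attachment that succeeds for the lower copy also leaves the upper copy closed, and detachment opens both. The Lemma therefore shows that $u_o$ and $u_c$ increase with position and that $u_c\ge u_o$.

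In particular, $M=u_c(8,6)$. Waiting for the first detachment gives

$$
M\le 1/k_d+u_o(8,6).
$$

Start the caged dimer at $(8,6)$ with its gate open, and couple it in the same way to a real attempt. The real upper walls are at $x\ge12$ and $y\ge6$, so the caged dimer stays below the real one until it is killed. If the attempt fails, the caged dimer has been killed by time $\tau$. Otherwise its remaining mean lifetime is at most $M$. Hence

$$
u_o(8,6)\le\mathbb E\tau+M\,[1-\mathbb P(\text{failure})].
$$

Combining the last two inequalities gives $\mathbb P(\text{failure})\le(t_++1/k_d)/M$. It remains to prove that $1/M\le\lambda$.

#### A variational bound on the caged lifetime

The caged process does not obey detailed balance, but a suitable weight gives a Dirichlet-type inequality. Let $g$ solve

$$
Dg''=k_dg-\kappa(1-g)\ \text{ on }[4,8],\qquad g'(4)=g'(8)=0.\tag{12}
$$

On $[4,6.6]$ the solution is $q\cosh[\alpha(x-4)]$. On $[6.6,8]$ it is $k_a/(k_a+k_d)$ minus a positive multiple of $\cosh[\beta(8-x)]$. Matching values and slopes gives Eq. (5).

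It follows that $0<g<1$ and $0\le g'\le2.6k_d/D$. Also, $q\cosh(2.6\alpha)\le1$ and $q\ge0.95$ imply

$$
\varepsilon\ge q\,[\cosh(2.6\alpha)-1]\ge3.2\,k_d/D.\tag{13}
$$

Set $g_c=g$ and $g_o=1-g$ for $x\ge4$, and set $g_o=\varepsilon$ for $x<4$. Let $\nu$ be the measure on positions and gate states with density $g_s$ relative to $\mu$ in state $s\in\{o,c\}$. Write $\Delta=u_c-u_o$, so that $0\le\Delta\le M$.

The backward equations for the mean lifetimes have the weak form

$$
\sum_s\int\psi_s\,d\mu=D\sum_s\int\nabla\psi_s\cdot\nabla u_s\,d\mu+\int_{x\ge4}\Delta\,(k_d\psi_c-\kappa\psi_o)\,d\mu,\tag{14}
$$

for $H^1$ test functions vanishing at $y=3.5$. We use it twice. In both uses it matters that $E$ is independent of $x$ on $[4,8]$.

First take $\psi_s=g_su_s$. Using Eq. (12), we obtain

$$
\int u\,d\nu=D\int|\nabla u|^2d\nu
+\frac12\int_{x\ge4}\Delta^2\,[k_dg+\kappa(1-g)]\,d\mu
+\frac D2\int_{x\ge4}\partial_x\big[g'(u_c^2-u_o^2)\big]d\mu .
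$$

Integrate the last term along horizontal lines. The left endpoint gives zero because $g'(4)=0$, and the right endpoint is nonnegative. With $N=\int d\nu$, we conclude that

$$
D\int|\nabla u|^2d\nu\le NM.\tag{15}
$$

Next take $\psi_s=g_s\varphi$. Here $0\le\varphi\le1$ is a Lipschitz function of position that vanishes at $y=3.5$ and is independent of $x$ for $x\ge4$. Then

$$
m:=\int\varphi\,d\nu=D\int\nabla\varphi\cdot\nabla u\,d\nu+D\int_{x\ge4}\partial_x(\varphi g'\Delta)\,d\mu .
$$

Since $g'(4)=g'(8)=0$, only the tether edge $x=y+3$ contributes to the last term. That term is at most $M\mathcal B$, where by Eqs. (7) and (13)

$$
\mathcal B=D\int_{6.5}^8g'(x)\,e^{-U(9-x)}dx\le2.6k_d\,\frac{2.3\,e^{-h/4}}h\le\frac{0.013\,D\varepsilon}h .
$$

Put $\mathcal E=D\int|\nabla\varphi|^2d\nu$. The Cauchy–Schwarz inequality and Eq. (15) give $m\le\sqrt{\mathcal ENM}+\mathcal BM$. This implies

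$$
\frac1M\le\frac{\mathcal EN}{m^2}+\frac{2\mathcal B}{m}.\tag{16}
$$

Indeed, Eq. (16) is immediate if $m\le\mathcal BM$, and otherwise follows by squaring $m-\mathcal BM$.

#### The test function

Choose

$$
\varphi=\min\left\{1,\ \frac{(x+y-5)_+}3,\ 2(y-3.5)\right\}.
$$

For $x\ge4$ this equals $\min\{1,2(y-3.5)\}$, so it is admissible. It equals 1 on $[4,8]\times[5,6]$, and Eq. (7) gives $m\ge4\int_0^1e^{-U}dx\ge1.99Z$. Adding the regions $x\ge4$, $3\le x<4$, and $x<3$ gives

$$
N\le2Z+\varepsilon(0.5Z+1.5Z)\le2.1Z .
$$

The gradient of $\varphi$ is nonzero in three regions.

*The middle expression is active.* This requires $5<x+y<8$ and $x<5y-16$, which force $x<4$ and $x<y$. The weight is thus $\varepsilon$, and $|\nabla\varphi|^2=2/9$. With $a=x$ and $b=6-y$, Eq. (8) is a lower bound on $E$, because $U(x)\ge h\sin^2(\pi x/6)$. The angles satisfy $-\pi/6<\theta<\pi/3$ and $0\le\zeta\le\pi/2$. By Eq. (7), the contribution to $\mathcal E/D$ is at most

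$$
\frac{2\varepsilon}9\cdot\frac{18}{\pi^2}\cdot\frac{1.03}h\int_{-\pi/6}^{\pi/3}\frac{d\theta}{\cos\theta}\le\frac{0.78\,\varepsilon}h .
$$

*The last expression is active and $x<4$.* This region is the triangle with vertices $(1.5,3.5)$, $(4,3.5)$, and $(4,4)$, of area $5/8$. If $x\le2$ there, then $U(x)\ge h/2$ and $y\le3.6$, so $E\ge0.4h$. If $x\ge2$, both well energies are at least $3h/4$, so $E\ge h/2$. The contribution is at most $2.5\,\varepsilon e^{-0.4h}\le0.02\,\varepsilon/h$.

*The last expression is active and $x\ge4$.* This region has area $11/8$ and $E\ge3h/4$. It contributes at most $5.5\,e^{-3h/4}$.

Altogether, $\mathcal E\le D(0.8\,\varepsilon/h+5.5\,e^{-3h/4})$. Equations (7) and (16) give

$$
\frac1M\le\frac{\sqrt h}{3.38}\,\big(0.531\,\mathcal E+1.01\,\mathcal B\big)\le\lambda .
$$

This proves Eq. (10), and with it Theorem 2. ∎

### Proofs of the Corollaries

*Corollary 1.* At fixed rates, $t_+\sim106\sqrt h/D$. The numerator of Eq. (6) tends to $1-27.56\,\varepsilon>0.08$. Since $0.08/212>1/3000$, the first bound follows, and Eq. (3) gives the second. ∎

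*Corollary 2.* For $k_a\ge D$, Eq. (5) gives $\varepsilon=O(k_d/D)$. The assumptions then imply $k_dt_+\to1$, $\lambda/k_d\to0$, and $k_d/k_a\to0$. Apply Eqs. (6) and (2). ∎

*Corollary 3.* The new potential keeps the flat plateau and both symmetries used above, and it raises $E$ by between 0 and $2\delta h$.

Use the same flow in Eq. (11). The measure of $\Omega$ does not increase, and $R$ increases by at most a factor $e^{2\delta h}$. The mean duration of an attempt is therefore at most

$$
1/k_d+O(\sqrt h\,e^{2\delta h}/D)=(1+o(1))/k_d .
$$

Use the same test function in Eq. (16). None of $\mathcal E$, $N$, and $\mathcal B$ increases. The regularity of $w$ gives $\tilde U\le KU$ for a constant $K$, so $m$ and the new $Z$ remain bounded below by a constant times $h^{-1/2}$. Hence $1/M=O(\lambda)$, and the failure probability is

$$
O(\lambda/k_d)=O\big(h^{-1/2}+h^{3/2}e^{(2\delta-3/4)h}\big)\to0 .
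$$

Thus $j\ge(\tfrac12-o(1))k_d$. The first inequality in Eq. (9) still bounds $j_0$ above by a constant times $D\sqrt h\,e^{-h}$, which proves the claim. ∎

## References

1. M. R. Wilson, J. Solà, A. Carlone, S. M. Goldup, N. Lebrasseur, and D. A. Leigh, Nature **534**, 235 (2016).
2. A. Albaugh and T. R. Gingrich, Nat. Commun. **13**, 2204 (2022).
3. G. Gu, D. Alvarez, J. Strahan, A. Albaugh, E. Penocchio, and T. R. Gingrich, "It takes two to make a thing go right: Boosting current in coupled motors," arXiv:2601.09907.
4. A. Yu. Morozov and A. B. Kolomeisky, "Transport of molecular motor dimers in burnt-bridge models," arXiv:0709.3529.
5. P. Malgaretti, I. Pagonabarraga, and D. Frenkel, "Running faster together: Huge speed up of thermal ratchets due to hydrodynamic coupling," arXiv:1209.4189.
6. A. Patrón Castro and D. A. Sivak, "Information-driven stepping in dimeric transport motors," arXiv:2607.27495.
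7. J. Klobusicky, J. Fricks, and P. R. Kramer, "Effective transport statistics for cooperative molecular motor ensembles with tether slack," arXiv:2610.15152.
8. I. Derényi and T. Vicsek, "Cooperative transport of Brownian particles," Phys. Rev. Lett. **75**, 374 (1995).
9. E. Heinsalu, M. Patriarca, and F. Marchesoni, "Dimer diffusion in a washboard potential," arXiv:0708.2858.
10. B. A. Kiang and H. Schiessel, "Enhanced dumbbell diffusion in a periodic potential by the elevator effect," arXiv:2606.08334.
11. T. M. Liggett, *Interacting Particle Systems* (Springer, 1985).
12. A. Bovier and F. den Hollander, *Metastability: A Potential-Theoretic Approach* (Springer, 2015).
13. R. Lyons and Y. Peres, *Probability on Trees and Networks* (Cambridge University Press, 2016).
14. A. Depperschmidt, N. Ketterer, and P. Pfaffelhuber, "Realistic extensions of a Brownian ratchet for protein translocation," arXiv:1107.5219.
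15. H. Tanaka, "Stochastic differential equations with reflecting boundary condition in convex regions," Hiroshima Math. J. **9**, 163 (1979).
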